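# Dehn twists and definable groups in free factor and free splitting complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $n\ge 3$ the free group of rank $n-2$ is definable in the free factor complex of $\mathbb F_n$, in its analogue for conjugacy classes, and in the free splitting complex. Hence these complexes are $\omega$-stable only in rank 2, and from rank 4 on they are not superstable.

## 1 Introduction

Disarlo, Koberda and de la Nuez González showed in [DKN] that the curve graph of a surface of finite type has an $\omega$-stable first order theory. For automorphisms of the free group $\mathbb F_n$, three graphs play the role of the curve graph: the free factor graph $\mathcal{AF}_n$ of [HV], the graph $\mathcal{OF}_n$ of conjugacy classes of free factors, and the free splitting graph $\mathcal{FS}_n$. They share the rigidity of the curve graph ([AS], [BB]), and one would like to know whether they also share its $\omega$-stability.

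The study of this question was begun by Mohammadi Khangheshlaghi and Tent, who obtained a positive answer in rank 2. They axiomatized the Farey graph $\mathcal{OF}_2$ in [MT1] and the graph $\mathcal{AF}_2$ in [MT2], and proved that both are $\omega$-stable. To our knowledge the question has remained open in every higher rank.

In this paper we answer it for all three graphs and all ranks.

**Theorem 1.** *Let $n\ge 3$, and let $\mathcal G$ be one of $\mathcal{AF}_n$, $\mathcal{OF}_n$, $\mathcal{FS}_n$, in the language with only the adjacency relation. Then a group isomorphic to $\mathbb F_{n-2}$ is definable with parameters in $\mathcal G$.*

(The graphs are defined in Section 3.1, and the underlying set of the group is given in Theorem 3.6.)

**Corollary 2.** *Let $n\geq 2$ and let $\mathcal G$ be one of these three graphs.*

1. *$\mathcal G$ is $\omega$-stable if and only if $n=2$.*
2. *If $n\ge 3$, then $\mathcal G$ has continuum many complete types over $\emptyset$, is not pseudofinite, and cannot be interpreted in the curve graph of any surface of finite type.*
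3. *If $n\ge 4$, then $\mathcal G$ is not superstable.*

We do not decide whether these graphs are stable for $n\ge 3$, nor whether they are superstable for $n=3$. By Theorem 1, stability of any one of them in rank at least 4 would imply Sela's theorem that free groups are stable [Se].

The method has a parallel in the description of forking in free groups by Perin and Sklinos [PS]. They read the dependence of two tuples from the way edges are attached in a JSJ decomposition. Twisting a whole family of edges by the same element can be compensated by a conjugation and a change of stable letters [PS, Section 4.1]. What cannot be compensated is a change in the position of one edge *relative to another* in the same cylinder. This relative position is an imaginary element which Dehn twists move, and it causes forking when both tuples determine it [PS, Section 5].

We also consider relative positions, for three edges instead of two. Suppose edge ends are attached in positions $g_1,g_2,g_3$ to a vertex with group $A$. Any two of the relative positions $g_{ij}=g_i^{-1}g_j$ can be prescribed freely by twisting, and the third is then given by
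$$g_{12}\,g_{23}=g_{13}.$$
If relative positions can be represented by vertices of $\mathcal G$, this identity is the multiplication table of $A$. A curve on a surface has only two sides, so this configuration has no counterpart there. A free splitting with two loops, on the other hand, has four edge ends at its vertex.

Recovering a group from a ternary relation of this kind is classical, and is the simplest case of the group configuration [Pi, Chapter 5]. Incidence patterns of free factors were used to recognize Nielsen moves by Bestvina and Bridson [BB]. Here we must recognize all twists with a single formula, while the quantifiers range over all vertices, most of which are unrelated to the chosen splitting.

**Example 1.1.** In $\mathbb F_3=\langle a,s,t\rangle$ consider the free factors $B_{ij}=\langle ta^i,a^js\rangle$. If $i\ne k$ and $j\ne l$, then $B_{ij}$ and $B_{kl}$ intersect nontrivially exactly when $i+j=k+l$, in which case both contain $ta^{i+j}s$. So addition of integers can be read in $\mathcal{AF}_3$, provided the families $\{\langle ta^i\rangle\}$ and $\{\langle a^js\rangle\}$ are definable.

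**Outline of the proof.** We write $\mathbb F_n=A*\langle s\rangle*\langle t\rangle$. We first treat $\mathcal{FS}_n$, where the relative position of two edge ends is represented by a sphere. Finitely many parameters which together fill $A$ single out these spheres.

For the factor graphs we let free factors of rank two act on the tree of the amalgam $(A*\langle t\rangle)*_A(A*\langle s\rangle)$. An Euler characteristic count leaves very few possibilities for such an action. This makes the families of Example 1.1 definable, and settles the case of $\mathcal{AF}_n$.

In $\mathcal{OF}_n$ the argument of Example 1.1 is not available, since factors are only known up to conjugation. There we associate a binary relation on $A$ to each primitive conjugacy class. We show that the relations which are bijections are exactly the maps $v\mapsto pv^{\pm1}q$, and we recover the left translations among them.

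## 2 Stability

We refer to [Pi] for background. Throughout, "definable" and "interpretable" allow finitely many parameters. A theory is *small* if it has only countably many complete types over $\emptyset$. An $\omega$-stable theory is small.

**Fact 2.1.** Smallness, $\omega$-stability, superstability and stability pass from a structure to every structure interpretable in it.

**Fact 2.2.** The group $\mathbb Z$ is not small.

Indeed, with a generator as parameter, distinct systems of residues modulo the primes give distinct types.

**Fact 2.3** ([Po]). Nonabelian free groups are not superstable.

The following observation will be used twice.

**Lemma 2.4.** *Let $A$ be a group. Let $X,Y$ be definable sets in some structure, with bijections $x:A\to X$ and $y:A\to Y$. Suppose that*
$$\{(x(u),y(v),x(u'),y(v')) : uv=u'v'\}$$
*is definable. Then the multiplication of $A$, transported to $X$, is definable.*

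*Proof.* We have $uu'=w$ if and only if some $v$ satisfies $1\cdot v=u'\cdot 1$ and $uv=w\cdot 1$. Use $x(1)$ and $y(1)$ as parameters. ∎

## 3 Complexes and trees

### 3.1 The three graphs

Let $n\ge 3$ and $\mathbb F=\mathbb F_n$. The vertices of $\mathcal{AF}_n$ are the nontrivial proper free factors of $\mathbb F$. Two are adjacent if one strictly contains the other. The vertices of $\mathcal{OF}_n$ are the conjugacy classes $[H]$ of these factors. Two classes are adjacent if they have adjacent representatives. In both graphs we write $<$ for the order induced by strict inclusion. For a primitive element $x$ we abbreviate $[\langle x\rangle]$ to $[x]$.

Let $M$ be the connected sum of $n$ copies of $S^1\times S^2$. The vertices of $\mathcal{FS}_n$ are the isotopy classes of embedded 2-spheres in $M$ which do not bound a ball. Two distinct classes are adjacent if they have disjoint representatives. Equivalently, vertices are one-edge free splittings of $\mathbb F$ and adjacency is compatibility [AS].

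The complexes of the same names are the flag complexes on these graphs. In rank 2 the usual convention is to join two cyclic factors, or two classes, when they are represented by a basis.

We use two standard facts about free groups. The first follows from Kurosh's theorem.

**Fact 3.1.** Free factors are malnormal. If $H$ is a free factor of $\mathbb F$ and $B\le\mathbb F$, then $H\cap B$ is a free factor of $B$. In particular, an intersection of two free factors is a free factor, and nested free factors of the same rank are equal.

**Fact 3.2** (Nielsen; see [CMZ]). In a cyclically reduced word representing a primitive element of the free group on $x,y$, neither letter occurs with both signs.

For the rest of the paper we fix a decomposition
$$\mathbb F=A*\langle s\rangle*\langle t\rangle,$$
a basis $a_1,\dots,a_{n-2}$ of $A$, and the free factors $P=A*\langle t\rangle$ and $Q=A*\langle s\rangle$.

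### 3.2 Recovering the order

The language of the factor graphs does not say which end of an edge is the smaller one. The next lemma shows that this does not matter for us.

**Lemma 3.3.** *In $\mathcal{AF}_n$ and in $\mathcal{OF}_n$, the order $<$ and the rank of a vertex are definable on every ball of finite radius.*

*Proof.* Let $H_1,H_2$ be neighbours of a vertex $H$ of rank $k$. We claim that they lie on the same side of $H$ for the order $<$ if and only if some neighbour $W$ of $H$ is neither equal nor adjacent to either of them.

If they lie on opposite sides, every neighbour of $H$ is comparable to one of them, so there is no such $W$.

Suppose both lie below $H$. Their images in the abelianization of $H$ are proper direct summands. Choose a primitive vector outside both, and lift it to a primitive element of $H$. This element generates a suitable $W$.

Suppose both lie above $H$, so that $k\le n-2$, and write $\mathbb F=H*K$. The images of $H_1,H_2$ in the abelianization of $K$ are proper direct summands. Choose a primitive element $w$ of $K$ whose image lies outside both, and put $W=H*\langle w\rangle$. Then $W\not\le H_i$. We cannot have $H_i<W$ either, since $H_i$ has rank at least $k+1$. This proves the claim.

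Thus the orientation of one edge at $H$ definably determines the orientation of all edges at $H$. Take as parameter an edge at the centre of the ball. By induction on $r$, the orientation of the edges at vertices within distance $r$ of the centre is definable. Finally, the rank of $H$ is the number of vertices in a longest chain with top $H$, and such a chain consists of $H$ and neighbours of $H$. ∎

All quantifiers in our formulas for the factor graphs will range over a fixed ball around $P$ or $[P]$. So we use order and rank freely.

### 3.3 Factors of rank two

Let $T$ be the Bass–Serre tree of $\mathbb F=P*_AQ$. Let $e$ be the edge with stabilizer $A$, and let $v_P,v_Q$ be its endpoints, with stabilizers $P,Q$. Since $A$ is malnormal, segments of length two in $T$ have trivial pointwise stabilizer.

Let $B$ be a free factor of rank two which fixes no vertex of $T$. Let $T_B$ be its minimal subtree and $\Gamma_B$ the quotient graph of groups, which is finite. By Fact 3.1, the stabilizer in $B$ of a vertex or an edge is a proper free factor of $B$, so it is trivial or maximal cyclic. In particular a nontrivial edge group is equal to both adjacent vertex groups.

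Call a half-edge of $\Gamma_B$ **loose** if its edge group is trivial and its vertex group is not.

**Lemma 3.4.** *$\Gamma_B$ has at most two loose half-edges. If it has two, every vertex with trivial group has valence two.*

*Proof.* Let $V_0$ and $E_0$ be the sets of vertices and edges with trivial group, and let $h$ be the number of loose half-edges. Infinite cyclic groups have Euler characteristic zero, so $|V_0|-|E_0|=\chi(B)=-1$.

Every edge at a vertex of $V_0$ belongs to $E_0$. Counting the ends of the edges in $E_0$ therefore gives
$$2=2|E_0|-2|V_0|=h+\sum_{v\in V_0}(\operatorname{val}(v)-2).$$
By minimality of $T_B$, each term of the sum is nonnegative. ∎

**Lemma 3.5.** *Let $B$ be a free factor of rank two. Suppose it contains primitive elements $x$ and $y$ which are conjugate into $P$ and $Q$ respectively, but not into $A$. Then, after replacing $y$ by a $B$-conjugate, we have $B=\langle x\rangle*\langle y\rangle$. Moreover the segment $\sigma$ joining the vertices fixed by $x$ and $y$ is a fundamental domain for $T_B$, and its edges and interior vertices have trivial stabilizer in $B$.*

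*Proof.* The elements $x$ and $y$ fix no edge, so each fixes a single vertex. These vertices lie in different $\mathbb F$-orbits. Hence $B$ fixes no vertex, both vertices belong to $T_B$, and they have distinct images $v,v'$ in $\Gamma_B$. Their stabilizers in $B$ are $\langle x\rangle$ and $\langle y\rangle$.

Every half-edge at $v$ or $v'$ is loose, for otherwise $x$ or $y$ would fix an edge. By Lemma 3.4, both vertices have valence one, there are no other loose half-edges, and the vertices with trivial group have valence two. So $\Gamma_B$ is a segment from $v$ to $v'$ in which all other groups are trivial. ∎

In this situation, write $d$ for the length of $\sigma$. A hyperbolic element $z\in B$ is conjugate in $B$ to a word
$$x^{i_1}y^{j_1}\cdots x^{i_k}y^{j_k},\qquad i_l,j_l\ne0. \tag{1}$$
Its axis is a union of translates of $\sigma$, and its translation length is $2kd$.

If $d=1$, we may conjugate $B$ so that $\sigma=e$. Then (1) is a cyclically reduced form in $P*_AQ$. By the conjugacy theorem for amalgams [MKS, Theorem 4.6], the double cosets $Ax^{i_l}A$ and $Ay^{j_l}A$ depend, up to cyclic order, only on the conjugacy class of $z$. We call them the **syllables** of $z$.

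### 3.4 Statement of the main result

Here is the precise form of Theorem 1. The spheres $\sigma_{12}(u)$ are defined in Section 4.1.

**Theorem 3.6.** *Each of the sets*
$$\{\sigma_{12}(u):u\in A\}\subset\mathcal{FS}_n,\qquad \{\langle tu\rangle:u\in A\}\subset\mathcal{AF}_n,\qquad \{[tu]:u\in A\}\subset\mathcal{OF}_n$$
*is definable, and is in bijection with $A$ through the index $u$. In each case the multiplication transported from $A$ is definable.*

Let us first deduce the corollary.

*Proof of Corollary 2.* The graphs $\mathcal{OF}_2$ and $\mathcal{AF}_2$ are $\omega$-stable by [MT1] and [MT2]. The graph $\mathcal{FS}_2$ is the Farey graph with one extra vertex for each edge, joined to the ends of that edge. It is thus interpretable in $\mathcal{OF}_2$, and is $\omega$-stable as well.

Let $n\ge3$. The centralizer of $a_1$ in $A$ is a definable group isomorphic to $\mathbb Z$. By Facts 2.1 and 2.2, $\mathcal G$ is not small, so it has continuum many types and is not $\omega$-stable. By [DKN], it is not interpretable in a curve graph. Squaring on this centralizer is a definable map which is injective but not surjective, so $\mathcal G$ is not pseudofinite.

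For $n\ge4$ the group $A$ is nonabelian, and Facts 2.1 and 2.3 give the last item. ∎

## 4 Defining the group from splittings and from factors

### 4.1 The free splitting graph

We begin with the case in which relative positions can be seen directly.

Choose disjoint spheres $S,S'$ in $M$ with connected complement, and let $N$ be the manifold obtained by cutting along them. We identify $\pi_1(N)$ with $A$. The manifold $N$ has four boundary spheres $\partial_1,\dots,\partial_4$.

We use the standard theory of sphere systems ([La], [Ha]). Homotopic essential spheres are isotopic. The common neighbours of $S$ and $S'$ form the sphere graph $\mathcal L$ of $N$, whose vertices are the spheres in $N$ that neither bound a ball nor are parallel to the boundary. In particular $\mathcal L$ is definable.

Fix a path from a base point to each $\partial_i$. Since $\partial_i$ is simply connected, this identifies the homotopy classes of paths from $\partial_i$ to $\partial_j$ with $A$, and concatenation becomes multiplication.

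For $i\ne j$ and $g\in A$, take an arc of class $g$ from $\partial_i$ to $\partial_j$. Let $\sigma_{ij}(g)\in\mathcal L$ be the frontier of a regular neighbourhood of the union of $\partial_i$, $\partial_j$ and this arc. The neighbourhood is a 3-sphere with three holes. As it is simply connected, $\sigma_{ij}(g)$ determines $g$. Every sphere that cuts off a three-holed 3-sphere containing $\partial_i$ and $\partial_j$ arises in this way. Put $X_{ij}=\{\sigma_{ij}(g):g\in A\}$.

**Lemma 4.1.** *A sphere $\tau\in\mathcal L$ is equal or adjacent to $\sigma_{ij}(g)$ if and only if some path of class $g$ from $\partial_i$ to $\partial_j$ misses $\tau$.*

*Proof.* In a three-holed 3-sphere, every sphere bounds a ball or is parallel to the boundary. So if $\tau$ is equal or adjacent to $\sigma_{ij}(g)$, it can be isotoped off the neighbourhood defining $\sigma_{ij}(g)$, and hence off the arc.

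Conversely, perturb the given path to an embedded arc missing $\tau$, and take a thin neighbourhood. ∎

**Proposition 4.2.** *The sets $X_{ij}$ are definable.*

*Proof.* By symmetry it suffices to treat $X_{12}$. We show that it is the set of $\tau\in\mathcal L$ adjacent to all of
$$\sigma_{34}(1),\ \sigma_{34}(a_1),\ \dots,\ \sigma_{34}(a_{n-2}).$$
An arc from $\partial_1$ to $\partial_2$ can be made disjoint from any arc from $\partial_3$ to $\partial_4$, so the elements of $X_{12}$ have this property.

Suppose $\tau$ has it. By Lemma 4.1, one component of $N\setminus\tau$ contains $\partial_3$ and $\partial_4$, and its fundamental group surjects onto $\pi_1(N)$. By van Kampen's theorem, $\tau$ separates and the other component is simply connected. That component is thus a 3-sphere with holes. Since $\tau$ neither bounds a ball nor is parallel to the boundary, it contains both $\partial_1$ and $\partial_2$. Hence $\tau\in X_{12}$. ∎

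**Proposition 4.3.** *For $g,h,k\in A$, we have $gh=k$ if and only if some $\tau\in\mathcal L$ is adjacent to $\sigma_{12}(g)$, $\sigma_{23}(h)$ and $\sigma_{13}(k)$, and to no other element of $X_{12}$.*

*Proof.* Suppose $gh=k$. Join $\partial_1$ to $\partial_2$ and $\partial_2$ to $\partial_3$ by disjoint arcs of classes $g$ and $h$. Let $\tau$ be the frontier of a regular neighbourhood $U$ of the union of these three spheres and two arcs. The other side of $\tau$ has fundamental group $A\neq1$, so $\tau\in\mathcal L$.

By Lemma 4.1, $\tau$ is adjacent to the three given spheres; it differs from them because it partitions the boundary differently. A path from $\partial_1$ to $\partial_2$ which misses $\tau$ stays in the simply connected set $U$, so it has class $g$. Thus $\tau$ has no other neighbour in $X_{12}$.

Conversely, let $\tau$ be as in the statement. There are paths missing $\tau$ from $\partial_1$ to $\partial_3$ of class $k$, and from $\partial_2$ to $\partial_3$ of class $h$. Joining them along $\partial_3$ gives a path of class $kh^{-1}$ from $\partial_1$ to $\partial_2$ missing $\tau$. So $\sigma_{12}(kh^{-1})$ is equal or adjacent to $\tau$. It is not equal to $\tau$, because it separates $\partial_2$ from $\partial_3$ and $\tau$ does not. Therefore $kh^{-1}=g$. ∎

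Quantifying over $k$, we see that the relation $gh=g'h'$ is definable on $X_{12}\times X_{23}$. Lemma 2.4 now gives Theorem 3.6 for $\mathcal{FS}_n$.

### 4.2 The free factor graph

We now carry out the plan of Example 1.1. Put
$$X=\{\langle tu\rangle:u\in A\},\qquad Y=\{\langle vs\rangle:v\in A\}.$$
Both are sets of free factors, indexed bijectively by $A$.

**Proposition 4.4.** *A cyclic free factor $\langle x\rangle$ belongs to $X$ if and only if the following conditions hold:*

1. *it is contained in $P$, but neither in $A$ nor in $tAt^{-1}$;*
2. *it is contained in a free factor $B$ of rank two which contains $ts$ and a cyclic free factor of $Q$.*

*In particular $X$ is definable in $\mathcal{AF}_n$, and so is $Y$.*

*Proof.* For $x=tu$, take $B=\langle tu,u^{-1}s\rangle$.

Conversely, assume the two conditions. The element $ts$ is hyperbolic in $T$, and its axis contains the edges $e$ and $te$, which meet at $v_P$. So $B$ fixes no vertex, and both edges lie in $T_B$.

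The stabilizer of $v_P$ in $B$ is $\langle x\rangle$. By the first condition $x$ fixes neither $e$ nor $te$, so both edges have trivial stabilizer in $B$. The stabilizer of $v_Q$ in $B$ is nontrivial. Hence the end of $e$ at $v_Q$, and the ends of $e$ and $te$ at $v_P$, all project to loose half-edges of $\Gamma_B$.

By Lemma 3.4, two of these projections coincide. Since $v_P$ and $v_Q$ lie in different orbits, we must have $te=x^ie$ for some $i$. This means that $x^i\in tA$. Comparing exponent sums in $t$ gives $i=\pm1$, so $\langle x\rangle\in X$.

The automorphism which fixes $A$ and exchanges $t$ with $s^{-1}$ maps $X$ onto $Y$. So $Y$ is definable too. ∎

The subgroup $B(u,v)=\langle tu,vs\rangle$ is a complement of $A$ in $\mathbb F$. By Fact 3.1, it is the only free factor of rank two containing $\langle tu\rangle$ and $\langle vs\rangle$.

**Proposition 4.5.** *Suppose $u\ne u'$ and $v\ne v'$. Then $B(u,v)\cap B(u',v')\ne1$ if and only if $uv=u'v'$.*

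*Proof.* If $uv=u'v'$, both factors contain $tuvs$.

Conversely, the retraction of $\mathbb F$ onto $\langle s,t\rangle$ which kills $A$ sends $tu,tu'$ to $t$ and $vs,v's$ to $s$. So a nontrivial element of the intersection gives a nonempty reduced word $W(t,s)$ with
$$W(tu,vs)=W(tu',v's).$$
As $W$ is reduced, no letter $t^{\pm1}$ or $s^{\pm1}$ cancels on either side. The elements of $A$ standing before, between and after these letters must therefore agree.

If $W$ were a power of $s$, we would get $v=v'$. So, inverting $W$ if necessary, it contains the letter $t$. On the left-hand side, the element of $A$ following this letter is $uv$ if the next letter is $s$, and $u$ otherwise. The same holds on the right-hand side with $u',v'$. Since $u\ne u'$, we conclude that $uv=u'v'$. ∎

Two free factors intersect nontrivially exactly when they contain a common cyclic free factor. Moreover, if $u=u'$ or $v=v'$, then $uv=u'v'$ holds exactly when both equalities hold. So the relation $uv=u'v'$ is definable on $X\times Y$. Lemma 2.4 gives Theorem 3.6 for $\mathcal{AF}_n$.

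## 5 Defining the group from conjugacy classes

It remains to treat $\mathcal{OF}_n$. In this section we put
$$X=\{[tu]:u\in A\},\qquad Y=\{[sv]:v\in A\}.$$
Comparing cyclic words shows that both sets are indexed bijectively by $A$.

**Proposition 5.1.** *The sets $X$ and $Y$ are definable in $\mathcal{OF}_n$.*

*Proof.* Consider the pairs $([x],[y])$ of rank one classes such that:

- $[x]<[P]$ and $[y]<[Q]$;
- $[x]\not\le[A]$ and $[y]\not\le[A]$;
- some class $[B]$ of rank two lies above $[x]$, $[y]$ and $[ts]$.

This set of pairs is definable. We claim that its two projections are $X$ and $Y$.

The factor $\langle tu,u^{-1}s\rangle$ shows that $([tu],[su^{-1}])$ is such a pair for every $u\in A$.

Conversely, given such a pair, choose the representatives $x,y$ in $B$ and apply Lemma 3.5. The group $B$ contains a conjugate of $ts$, which has translation length 2. So $k=d=1$ in (1), and comparing syllables gives $x^i\in AtA$ and $y^j\in AsA$. Exponent sums give $i,j=\pm1$. Hence $[x]\in X$ and $[y]\in Y$. ∎

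**Definition 5.2.** For a primitive element $z$, let $R_z$ be the set of pairs $(u,v)\in A\times A$ such that some class of rank two lies above $[z]$, $[tu]$ and $[sv]$. A factor in such a class is called a **witness** for $(u,v)$.

We view $R_z$ as a subset of $X\times Y$. By Proposition 5.1, these relations are uniformly definable from the vertex $[z]$. If $R_z$ is nonempty, then $[z]$ is at distance at most 3 from $[P]$, so Lemma 3.3 applies.

Lemma 3.5 applies to every witness $B$, with $x$ conjugate to $tu$ and $y$ conjugate to $sv$. We keep the notation $\sigma$ and $d$ introduced there.

We first compute the relations that come from twisting.

**Lemma 5.3.** *Let $p,q\in A$. Then*
$$R_{tpsq}=\{(pv^{-1}q,\,v):v\in A\},\q\quad R_{tps^{-1}q}=\{(pvq,\,v):v\in A\}.$$

*Proof.* Let $z=tpsq$, and let $B$ be a witness for $(u,v)$. Since $z$ has translation length 2, we have $k=d=1$. As in Proposition 5.1, after conjugating $B$ we get
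$$x=\alpha t\alpha',\qquad y=\beta s\beta',\qquad \alpha,\alpha',\beta,\beta'\in A,$$
and $z$ is conjugate to $xy$. Comparing cyclic words gives
$$u=\alpha'\alpha,\qquad v=\beta'\beta,\qquad p=\alpha'\beta,\qquad q=\beta'\alpha.$$
Hence $u=pv^{-1}q$.

Conversely, given $v$, the factor $\langle v^{-1}qtp,\ sv\rangle$ is a witness for $(pv^{-1}q,v)$.

The second formula follows by applying the automorphism which inverts $s$ and fixes $P$. It preserves each class $[tu]$ and sends $[sv]$ to $[sv^{-1}]$. ∎

Other primitive elements give much smaller relations.

**Example 5.4.** Take $z=t^2s$. In any witness, a power of $x$ lies in $At^2A$ and is conjugate to a power of $tu$. This forces $u=1$. So $R_z$ is far from being a bijection.

The next lemma generalizes this observation.

**Lemma 5.5.** *Let $c\in P$ lie outside $A\cup AtA\cup At^{-1}A$. Then there are only finitely many $u\in A$ such that a nonzero power of $tu$ is conjugate to an element of $AcA$.*

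*Proof.* We may assume that $c$ has reduced form
$$c=t^{\varepsilon_1}\alpha_1t^{\varepsilon_2}\cdots\alpha_{m-1}t^{\varepsilon_m},\qquad m\ge2,\quad \varepsilon_l=\pm1,\quad \alpha_l\in A.$$
Every element of $AcA$ is conjugate to $c\alpha$ for some $\alpha\in A$.

If $\alpha=1$, then $[tu]$ is the class of the maximal cyclic subgroup containing $c$, and this determines $u$. If $\alpha\ne1$, no letter $t^{\pm1}$ cancels in the cyclic word $c\alpha$. Comparing it with the cyclic word of a power of $tu$ gives $\alpha_1=u^{\pm1}$. ∎

The same statement holds with $Q$ and $s$ in place of $P$ and $t$.

**Proposition 5.6.** *Let $z$ be primitive. Then $R_z$ is the graph of a bijection if and only if $[z]=[tps^{\pm1}q]$ for some $p,q\in A$.*

*Proof.* One direction is Lemma 5.3. For the other, suppose $R_z$ is the graph of a bijection. Then it is infinite, and each of $u$ and $v$ determines the pair $(u,v)\in R_z$. We choose all witnesses to contain $z$.

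Suppose $z$ is elliptic in $T$. In any witness it is then conjugate to a power of $x$ or of $y$, and which of the two occurs depends only on $z$. So either $u$ or $v$ is constant on $R_z$, a contradiction. Hence $z$ is hyperbolic.

We next show that only finitely many pairs have a witness with $d\ge2$. In such a witness, the axis of $z$ passes through a $B$-translate $w$ of the vertex fixed by $x$. Some conjugate of a nonzero power of $x$ fixes $w$ and carries the translate of $\sigma$ preceding $w$ on the axis to the one following it. In particular, it carries the two edges preceding $w$ to the two edges following $w$.

At most one element of $\mathbb F$ does this, because segments of length two have trivial stabilizer. So $w$ determines $[x]=[tu]$. Modulo $\langle z\rangle$ the axis has finitely many vertices, which leaves finitely many possibilities for $u$.

Thus infinitely many pairs have a witness with $d=1$. In each such witness, the syllables of $z$ are the double cosets of the powers of $x$ and $y$ appearing in (1). These syllables do not depend on the witness. By Lemma 5.5 and its analogue for $Q$, each of them must be $At^{\pm1}A$ or $As^{\pm1}A$.

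Now fix one witness $B$ with $d=1$. By exponent sums, all the $i_l$ and $j_l$ in (1) equal $\pm1$. It follows that $x\in AtA$ and $y\in AsA$.

The element $z$ is primitive in $B=\langle x\rangle*\langle y\rangle$ by Fact 3.1. By Fact 3.2, the $i_l$ are all equal, and so are the $j_l$. So $z$ is conjugate to $(x^{i_1}y^{j_1})^k$, and primitivity gives $k=1$. Up to inversion and conjugation, $z$ therefore has the form $tps^{\pm1}q$. ∎

We can now finish the proof of the main result.

*Proof of Theorem 3.6 for $\mathcal{OF}_n$.* By Lemma 5.3 and Proposition 5.6, the maps
$$v\mapsto pv^{\pm1}q,\qquad p,q\in A,$$
form a definable family of bijections from $Y$ to $X$. The member $R_{ts^{-1}}$ is the map $v\mapsto v$, and we use it to identify $Y$ with $X$. We obtain a definable family $\mathcal P$ of permutations of $X\cong A$ which contains all left and right translations.

Let $\mathcal P_0$ be the definable subfamily of permutations that commute with the right translations by $a_1,\dots,a_{n-2}$. A member $\pi$ of $\mathcal P_0$ commutes with all right translations, so $\pi(u)=\pi(1)u$ for every $u$. Hence $\mathcal P_0$ consists exactly of the left translations.

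Finally, $uu'=w$ if and only if some $\pi\in\mathcal P_0$ satisfies $\pi(1)=u$ and $\pi(u')=w$. So multiplication is definable on $X$. ∎
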